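\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gvf}{\varphi}
\newcommand{\Gl}{\lambda}
\newcommand{\Gs}{\sigma}
\newcommand{\GD}{\Delta}
\newcommand{\GG}{\Gamma}
\newcommand{\GO}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}
\title{Convex inclusions of finite conductivity with a mirror symmetry are determined by a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
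\maketitle

\begin{abstract}
We study the inverse conductivity problem with one measurement, in which an inclusion of known finite conductivity is to be identified from one solution observed outside it. We prove global uniqueness, in every dimension, among convex inclusions which conduct better than the matrix and are symmetric across a hyperplane perpendicular to the applied uniform field. No smoothness of the boundary or smallness of the contrast is assumed. In two dimensions the same holds for poorly conducting inclusions symmetric across a line parallel to the field. If the current is injected at a point of a well conducting convex inclusion, no symmetry is needed.
\end{abstract}

\section{Introduction}

Our aim is to show that one measurement identifies a convex inclusion of finite conductivity, provided that the inclusion has a mirror symmetry suited to the applied field, or that the current is injected inside it.

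Let us first set up the problem. Let $d\ge 2$, and let $\GO$ be either $\Rbb^d$ or a ball centered at the origin. The inclusion $D$ is a bounded Lipschitz domain with $\ol D\subset\GO$. Its conductivity is a known constant $k\in(0,\infty)$, $k\neq1$, and that of the matrix is $1$. Thus
$$
\Gs=k\chi(D)+\chi(\GO\setminus D),
$$
where $\chi$ denotes the characteristic function. A uniform field applied in the direction of the $x_1$-axis produces the potential $u$ which solves
\beq\label{uniform}
\begin{cases}
\nabla\cdot\Gs\nabla u=0 & \mbox{in } \GO,\\
u=x_1 \ \mbox{ on } \p\GO & \mbox{if $\GO$ is a ball},\\
u(x)-x_1=O(|x|^{1-d}) \ \mbox{ as } |x|\to\infty & \mbox{if } \GO=\Rbb^d .
\end{cases}
\eeq
Let $u_1$ and $u_2$ be the potentials of two inclusions $D_1$ and $D_2$. If $\GO$ is a ball, we say that the inclusions \emph{give the same measurement} when $\p_\nu u_1=\p_\nu u_2$ on a nonempty open subset of $\p\GO$. If $\GO=\Rbb^d$, this means that $u_1=u_2$ on a nonempty open set lying outside a ball which contains both inclusions. The question is whether $D_1=D_2$ follows.

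Some restriction on the inclusions is necessary. In $\Rbb^d$, a ball and a suitable larger concentric shell of the same material produce the same exterior field. This is the mechanism behind the neutral coated inclusions studied in \cite{KL,KLS}. On the other hand, the inclusion is determined if all boundary measurements are available \cite{I88}.

Uniqueness with one measurement goes back to Friedman and Isakov \cite{FI}, and it is a long-standing open problem even for convex inclusions. It has been proved for convex polygons and polyhedra \cite{FI,BFS}, for convex cylinders and unions of disks \cite{IP}, and for disks and balls \cite{KS96,KS99}. General polygons are determined by two measurements \cite{Seo}. Local uniqueness in the plane is proved in \cite{Ch,AIP}, and smooth inclusions with points of high curvature are considered in \cite{LTY}. Much of this work detects a singularity of the boundary. Under suitable hypotheses, the exposed parts of two indistinguishable inclusions must be regular \cite{AI,ACS}; see \cite{CV,CVX} for related results at positive frequency. Such arguments say nothing about two inclusions with analytic boundaries.

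Much more is known for the inverse problem of potential theory, which is the linearization of our problem at $k=1$. Novikov \cite{Nov} proved that a convex body is determined, among convex bodies, by its exterior Newtonian potential. We refer to \cite{I90,GS} for later developments. The difficulty for $k\ne1$ is that the density of the potential depends on the unknown inclusion in a nonlocal way.

We obtain global uniqueness at finite contrast for classes of convex inclusions whose boundaries may be analytic, may have corners, and may cross each other any number of times.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $k>1$. Let $D_1$ and $D_2$ be bounded convex domains with closures in $\GO$, and assume one of the following:
\begin{itemize}
\item[\rm(i)] $\GO=\Rbb^d$, and each $D_j$ is symmetric across some hyperplane $\{x_1=a_j\}$;
\item[\rm(ii)] $\GO$ is a ball, and each $D_j$ contains the origin and is symmetric across $\{x_1=0\}$.
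\end{itemize}
If $D_1$ and $D_2$ give the same measurement for \eqref{uniform}, then $D_1=D_2$.
\end{theorem}

For example, (i) covers all convex solids of revolution whose axes are perpendicular to the field, wherever they are located. In two dimensions we can also treat $k<1$, by applying the field along the line of symmetry:
\beq\label{dual}
\begin{cases}
\nabla\cdot\Gs\nabla u=0 & \mbox{in } \GO,\\
\p_\nu u=\nu_2 \ \mbox{ on } \p\GO & \mbox{if $\GO$ is a disk},\\
u(x)-x_2=O(|x|^{-1}) \ \mbox{ as } |x|\to\infty & \mbox{if } \GO=\Rbb^2 .
\end{cases}
\eeq
For the disk, giving the same measurement now means that $u_1-u_2$ is constant on an arc of $\p\GO$.

\begin{theorem}\label{thm2}
Let $d=2$ and $0<k<1$. Let $D_1$ and $D_2$ be bounded convex domains with closures in $\GO$ which satisfy {\rm(i)} or {\rm(ii)}. If they give the same measurement for \eqref{dual}, then $D_1=D_2$.
\end{theorem}

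Symmetry can be dropped if one electrode lies in the inclusion, as in the mise-\`a-la-masse method of geophysics. With $\GG$ denoting the fundamental solution of the Laplacian, the potential then solves
\beq\label{point}
\begin{cases}
\nabla\cdot\Gs\nabla u=\delta_0 & \mbox{in } \GO,\\
u=0 \ \mbox{ on } \p\GO & \mbox{if $\GO$ is a ball},\\
u(x)-\GG(x)\to0 \ \mbox{ as } |x|\to\infty & \mbox{if } \GO=\Rbb^d .
\end{cases}
\eeq
If both inclusions contain the origin, then $u_1-u_2$ is harmonic there. Its value at the origin is the difference of the two electrode potentials.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $k>1$. Let $D_1$ and $D_2$ be bounded convex domains which contain the origin and have closures in $\GO$. If they give the same measurement for \eqref{point}, then one of them contains the other. If in addition $(u_1-u_2)(0)=0$ or $|D_1|=|D_2|$, then $D_1=D_2$.
\end{theorem}

The additional number is needed, since all balls centered at the origin give the same measurement for \eqref{point}.

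These theorems do not solve the one-measurement problem in full. For convex inclusions without symmetry and with no interior electrode, uniqueness remains open, and we do not treat $k<1$ when $d\ge3$. To our knowledge, however, they are the first global results at arbitrary contrast for an infinite-dimensional class of smooth inclusions other than cylinders.

One step of our proof resembles an idea used by Kang and Lee \cite{KL} for neutral inclusions. The density of the layer potential on an interface is a fixed multiple of the exterior flux. Hence it is prescribed by the exterior field, and two representations of the same exterior field can be compared. In \cite{KL} the two representations come from two fields, related by the harmonic conjugation which inverts the conductivities. Here they come from two inclusions, and the same conjugation yields Theorem \ref{thm2}. The new observation is that, for a convex inclusion, the flux has one sign on each side of the hyperplane of symmetry, however large $k$ is. We prove it by combining a reflection argument in the manner of Alexandrov and Serrin \cite{Ser} with C.~Neumann's positivity of the double layer kernel on convex surfaces. Once the sign is known, conservation of current replaces the explicit density in Novikov's method of harmonic test functions \cite{Nov,I90}.

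The rest of the paper has three sections. Section 2 collects the facts on layer potentials that we need. Section 3 determines the sign of the flux. In the last section we compare two inclusions and prove the three theorems.

\section{Representation of solutions by layer potentials}

Let $\omega_d$ be the area of the unit sphere. We take $\GG(x)=(2\pi)^{-1}\ln|x|$ if $d=2$, and $\GG(x)=-((d-2)\omega_d)^{-1}|x|^{2-d}$ if $d\ge3$. Thus $\GD\GG=\delta_0$, and $\GG$ is an increasing function of $|x|$. For $\psi\in L^2(\p D)$ put
$$
\Scal[\psi](x)=\int_{\p D}\GG(x-y)\psi(y)\,dS(y),\qquad
\Kcal^*[\psi](x)=\frac{1}{\omega_d}\,\mbox{p.v.}\!\int_{\p D}\frac{\la x-y,\nu_x\ra}{|x-y|^d}\psi(y)\,dS(y),
$$
where $\nu$ is the outward unit normal. The subscripts $+$ and $-$ will denote nontangential limits from the exterior and the interior of $D$.

The following facts hold on Lipschitz domains, and hence on bounded convex domains; see \cite{Ver,EFV} and \cite[Chapter 2]{AK}. The function $\Scal[\psi]$ has equal nontangential limits from the two sides at almost every point of $\p D$. Its gradient has nontangential limits almost everywhere, and the nontangential maximal function of the gradient belongs to $L^2(\p D)$. Moreover,
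\beq\label{jump}
\p_\nu\Scal[\psi]\big|_\pm=\Big(\pm\frac12 I+\Kcal^*\Big)[\psi],\qquad
\int_{\p D}\Kcal^*[\psi]\,dS=\frac12\int_{\p D}\psi\,dS,
\eeq
and $\Gl I-\Kcal^*$ is invertible on $L^2(\p D)$ for real $\Gl$ with $|\Gl|>1/2$. If $D$ is convex, the kernel of $\Kcal^*$ is nonnegative, so that $\Kcal^*[\psi]\ge0$ whenever $\psi\ge0$.

Suppose that $k>1$, and set
$$
\Gl=\frac{k+1}{2(k-1)}>\frac12 .
$$
Let $u$ solve \eqref{uniform}, or \eqref{point} with $0\in D$. Then there is $\Gvf\in L^2(\p D)$ such that
\beq\label{rep}
u=H+\Scal[\Gvf]\quad\mbox{in }\GO\setminus\p D .
\eeq
Here $H$ is harmonic in $\GO$ for \eqref{uniform}, and $H-k^{-1}\GG$ is harmonic in $\GO$ for \eqref{point}. Indeed, if $\GO=\Rbb^d$, one takes $H=x_1$ or $H=k^{-1}\GG$ and solves $(\Gl I-\Kcal^*)[\Gvf]=\p_\nu H$. For \eqref{uniform} in a ball, \eqref{rep} is the representation formula of Kang and Seo \cite{KS96,AK}, which holds for every finite energy solution of $\nabla\cdot\Gs\nabla u=0$. For \eqref{point} in a ball, one applies that formula after subtracting the solution in $\Rbb^d$. By the De Giorgi--Nash theorem $u$ is continuous on $\ol\GO$, except at the origin in the case of \eqref{point}.

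The transmission condition is $\p_\nu u|_+=k\,\p_\nu u|_-$, and \eqref{jump} shows that $\Gvf=\p_\nu u|_+-\p_\nu u|_-$. Therefore, almost everywhere on $\p D$,
\beq\label{flux}
\Gvf=\frac{k-1}{k}\,\p_\nu u\big|_+
\eeq
and
\beq\label{sum}
\p_\nu u\big|_++\p_\nu u\big|_-=2\Gl\Gvf .
\eeq

\section{Sign of the flux on the boundary of the inclusion}

In this section $k>1$ and $D$ is convex. If $\GO$ is a ball, we assume that $0\in D$. We treat two cases together.

\smallskip
\noindent\emph{Case U.} The function $u$ solves \eqref{uniform}, and $D$ is symmetric across $\{x_1=0\}$. We put $\Hbb=\{x_1>0\}$.

\smallskip
\noindent\emph{Case P.} The function $u$ solves \eqref{point}, and $0\in D$. We put $\Hbb=\Rbb^d$.

\smallskip
In Case U, the functions $u$ and $\Gvf$ are odd in $x_1$, by uniqueness. If $z\in\p D\cap\Hbb$, then $z-2z_1e_1\in\ol D$, and convexity gives
\beq\label{nu1}
\nu_1\ge0\quad\mbox{on }\p D\cap\Hbb .
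\eeq

\begin{lemma}\label{apriori}
In Case U we have $0<u\le x_1$ on $\ol\GO\cap\Hbb$. In Case P, if $\GO$ is a ball, we have $u<0$ in $\GO\setminus\{0\}$.
\end{lemma}

\begin{proof}
The strict inequalities follow from the strong maximum principle for $\nabla\cdot\Gs\nabla$, applied in $\GO\cap\Hbb$ and in $\GO\setminus\{0\}$ respectively. In Case U, let $\eta\in C_c^\infty(\GO\cap\Hbb)$ be nonnegative. By \eqref{nu1},
$$
\int\Gs\nabla(u-x_1)\cdot\nabla\eta\,dx=-\int\Gs\,\p_1\eta\,dx=-(k-1)\int_{\p D}\nu_1\eta\,dS\le0 .
$$
So $u-x_1$ is a subsolution in $\GO\cap\Hbb$. It vanishes on the boundary, and at infinity if $\GO=\Rbb^d$. Hence $u\le x_1$.
\end{proof}

\begin{prop}\label{sign}
In both cases $\Gvf\ge0$ almost everywhere on $\p D\cap\Hbb$. In Case U we have $\Gvf>0$ at almost every point of $\p D\cap\Hbb$ where $\nu_1>0$. In Case P we have $\Gvf>0$ almost everywhere on $\p D$.
\end{prop}

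\begin{proof}
Let $\psi=\max(-\Gvf,0)$ on $\p D\cap\Hbb$ and $\psi=0$ on the rest of $\p D$. We will show that $\psi=0$. Define
$$
v=H+\Scal[\Gvf+\psi],
$$
so that $v=u+\Scal[\psi]$ off $\p D$. Since $\Gvf+\psi\ge0$ on $\p D\cap\Hbb$, the function $v$ is subharmonic in $\GO\cap\Hbb$. It is harmonic in $\GO\setminus\ol D$.

Fix a point $z\in\p D\cap\Hbb$ at which the normal $\nu$ exists, and at which the statements of Section 2 on nontangential limits hold for both $\Gvf$ and $\psi$. Almost every point qualifies. Let $\Pi$ be the tangent hyperplane at $z$, and put
$$
t(x)=\la z-x,\nu\ra,\qquad x^*=x+2t(x)\nu .
$$
Thus $x^*$ is the reflection of $x$ in $\Pi$, and $t\ge0$ on $\ol D$. Consider the open convex set
$$
Q=\{x\in\Hbb:\ t(x)>0,\ x^*\in\GO\}.
$$
If $\GO$ is a ball, then $\la z,\nu\ra>0$ because $0\in D$, and
$$
|x^*|^2-|x|^2=4t(x)\la z,\nu\ra>0\quad\mbox{when } t(x)>0 .
$$
Hence $Q\subset\GO\cap\Hbb$ in all cases. Also $x^*\in\GO\setminus\ol D$ for $x\in Q$. It follows that
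$$
q(x):=v(x^*)-v(x)
$$
is superharmonic in $Q$.

For $x\in Q$ and $y\in\p D$ we have $|x^*-y|\ge|x-y|$. Since $\psi\ge0$ and $\GG$ is increasing, $\Scal[\psi](x^*)\ge\Scal[\psi](x)$. Therefore
\beq\label{lower}
q(x)\ge u(x^*)-u(x),\qquad x\in Q.
\eeq
This is first obtained off $\p D$. It extends to $Q\cap\p D$ by the mean value inequality for $q$ and the continuity of $u$.

We claim that the right-hand side of \eqref{lower} is nonnegative on $\p Q$. It vanishes on $\Pi$. In Case U we have $x_1^*\ge x_1$ on $\ol Q$ by \eqref{nu1}, and Lemma \ref{apriori} gives
\beq\label{bdry}
\begin{cases}
u(x^*)\ge0=u(x) & \mbox{if } x_1=0,\\
u(x^*)=x_1^*\ge x_1\ge u(x) & \mbox{if } x^*\in\p\GO .
\end{cases}
\eeq
In Case P we have $u(x^*)=0\ge u(x)$ if $x^*\in\p\GO$, where $u(0)=-\infty$. This proves the claim. If $\GO=\Rbb^d$, then as $x\to\infty$ in $Q$ the right-hand side of \eqref{lower} is $x_1^*-x_1+o(1)$ in Case U and $\GG(x^*)-\GG(x)+o(1)$ in Case P. So its lower limit is nonnegative. The minimum principle now yields
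\beq\label{qpos}
q\ge0\quad\mbox{in } Q.
\eeq

For small $s>0$ the point $z-s\nu$ lies in $Q\cap D$, and its reflection is $z+s\nu$. The two one-sided limits of $v$ at $z$ coincide. Hence, by \eqref{jump} and \eqref{sum},
\beq\label{deriv}
\lim_{s\downarrow0}\frac{q(z-s\nu)}{s}
=\p_\nu v\big|_+(z)+\p_\nu v\big|_-(z)
=2\Gl\Gvf(z)+2\Kcal^*[\psi](z).
\eeq
By \eqref{qpos}, $-\Gl\Gvf\le\Kcal^*[\psi]$ almost everywhere on $\p D\cap\Hbb$. Since $\Kcal^*[\psi]\ge0$ on the whole of $\p D$, we obtain
$$
\Gl\psi\le\Kcal^*[\psi]\quad\mbox{a.e. on }\p D .
$$
Integrating and using \eqref{jump}, we get $\Gl\int_{\p D}\psi\le\frac12\int_{\p D}\psi$. As $\Gl>1/2$, this forces $\psi=0$.

It remains to prove the strict inequalities. We now know that $q(x)=u(x^*)-u(x)$, and we first check that $q\not\equiv0$ at the points $z$ in question. In Case U with $\nu_1>0$, the ray $z-s\nu$ leaves $Q$ at a point $x$ with $t(x)>0$. There $x_1^*>x_1$, so the relevant line of \eqref{bdry} is strict, by Lemma \ref{apriori}. In Case P with $\GO$ a ball, the ray leaves $Q$ at a point where $u(x^*)=0>u(x)$. In Case P with $\GO=\Rbb^d$, we have $0\in Q$ and $q(0)=+\infty$.

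Thus $q>0$ in the connected set $Q$, by the strong minimum principle. Since $Q$ contains a ball tangent to $\Pi$ at $z$, Hopf's lemma shows that the limit in \eqref{deriv} is positive. That limit is $2\Gl\Gvf(z)$.
\end{proof}

\section{Comparison of two inclusions}

Let $k>1$, and let $D_1$ and $D_2$ be as in Theorem \ref{thm1} or Theorem \ref{thm3}, giving the same measurement. Let $\Gvf_j$ be the density in \eqref{rep} for $D_j$, and put $w=u_1-u_2$. The point sources cancel in Case P, so in both cases
\beq\label{lap}
\GD w=\Gvf_1\,dS|_{\p D_1}-\Gvf_2\,dS|_{\p D_2}\quad\mbox{in }\GO .
\eeq

We first show that under hypothesis (i) the two inclusions have the same hyperplane of symmetry and a common point on it. By unique continuation, $w$ vanishes outside a ball. So \eqref{lap} gives
$$
\int_{\p D_1}P\Gvf_1\,dS=\int_{\p D_2}P\Gvf_2\,dS
$$
for every harmonic polynomial $P$. The density $\Gvf_j$ is odd across $\{x_1=a_j\}$. Hence, by Proposition \ref{sign},
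$$
M:=\int_{\p D_j}x_1\Gvf_j\,dS=\int_{\p D_j}(x_1-a_j)\Gvf_j\,dS>0,\qquad
\int_{\p D_j}(x_1^2-x_2^2)\Gvf_j\,dS=2a_jM,
$$
where $M$ does not depend on $j$. Thus $a_1=a_2$, and we may take both to be $0$.

Now $M^{-1}x_1\Gvf_j\,dS$ is a probability measure on $\p D_j$ which is even in $x_1$. Its barycenter lies on $\{x_1=0\}$. It does not depend on $j$, because $x_1x_i$ is harmonic for $i\ge2$. The measure charges both $\{\nu_1>0\}$ and $\{\nu_1<0\}$, so it is not carried by a supporting hyperplane of $D_j$. The barycenter therefore lies in the open set $D_j$. After a translation we may assume that it is the origin.

From now on $0\in D_1\cap D_2$, and both inclusions are in Case U or both are in Case P. Let
$$
O=D_1\cup D_2 .
$$
In polar coordinates $\p D_j$ is the graph of a positive Lipschitz function $\rho_j$ on the unit sphere, and $\p O$ is the graph of $\max(\rho_1,\rho_2)$. In particular $O$ is a Lipschitz domain, and $\GO\setminus\ol O$ is connected. Unique continuation gives
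\beq\label{outside}
u_1=u_2\quad\mbox{in }\GO\setminus\ol O .
\eeq
For $\{i,j\}=\{1,2\}$ we split $\p D_j$ into the three sets
$$
\Sigma_j^{\rout}=\p D_j\setminus\ol{D_i},\qquad
\Sigma_j^{\rin}=\p D_j\cap D_i,\qquad
\Sigma_0=\p D_1\cap\p D_2 .
$$
Then $\p O=\Sigma_1^{\rout}\cup\Sigma_2^{\rout}\cup\Sigma_0$, while $\Sigma_1^{\rin}$ and $\Sigma_2^{\rin}$ lie in $O$. Put
$$
m_j^{\rout}=\int_{\Sigma_j^{\rout}}|\Gvf_j|\,dS,\qquad
m_j^{\rin}=\int_{\Sigma_j^{\rin}}|\Gvf_j|\,dS .
$$

For $x\in\p D_j$, the point $rx$ tends to $x$ nontangentially from outside $D_j$ as $r\downarrow1$. So \eqref{flux} gives
\beq\label{radial}
\lim_{r\downarrow1}\la\nabla u_j(rx),\nu_x\ra=\frac{k}{k-1}\Gvf_j(x)
\eeq
almost everywhere and, by dominated convergence, in $L^1(\p D_j)$. Two Lipschitz functions have equal gradients almost everywhere on the set where they coincide. Hence the normals of $\p O$ and $\p D_j$ agree almost everywhere on $\p O\cap\p D_j$. If $x\in\p O$ and $r>1$, then $rx\notin\ol O$. Therefore \eqref{outside} and \eqref{radial} show that
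\beq\label{shared}
\Gvf_1=\Gvf_2\quad\mbox{a.e. on }\Sigma_0 .
\eeq

The next two lemmas compare the inner and outer masses in opposite directions.

\begin{lemma}\label{conserve}
We have $m_2^{\rin}\le m_1^{\rout}$ and $m_1^{\rin}\le m_2^{\rout}$.
\end{lemma}

\begin{proof}
Let $r>1$ be close to $1$. The function $u_2$ is harmonic near the closure of $rO\setminus rD_2$, which is the region between two Lipschitz graphs over the sphere. In Case U the divergence theorem on the part of this region in $\Hbb$ gives
$$
\int_{\p(rO)\cap\Hbb}\p_\nu u_2\,dS-\int_{\p(rD_2)\cap\Hbb}\p_\nu u_2\,dS
=\int_{(rO\setminus rD_2)\cap\{x_1=0\}}\p_1u_2\,dS .
$$
The right-hand side is nonnegative, since $u_2$ vanishes on $\{x_1=0\}$ and is positive in $\GO\cap\Hbb$. In Case P the left-hand side is zero.

By \eqref{outside} we may replace $u_2$ by $u_1$ on $r\Sigma_1^{\rout}$. The integrals over $r\Sigma_2^{\rout}$ and $r\Sigma_0$ occur in both terms on the left and cancel. Letting $r\downarrow1$ and using \eqref{radial}, we obtain
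$$
\int_{\Sigma_1^{\rout}\cap\Hbb}\Gvf_1\,dS\ge\int_{\Sigma_2^{\rin}\cap\Hbb}\Gvf_2\,dS .
$$
By Proposition \ref{sign} both integrands are nonnegative. In Case U they are odd, and $\p D_j\cap\{x_1=0\}$ has surface measure zero. Hence $m_1^{\rout}\ge m_2^{\rin}$ in both cases. The other inequality follows by exchanging the indices.
\end{proof}

\begin{lemma}\label{sweep}
There is a harmonic function $h$ in $O$ with $|h|\le1$ such that
\beq\label{identity}
m_1^{\rout}+m_2^{\rout}=\int_{\Sigma_2^{\rin}}h\Gvf_2\,dS-\int_{\Sigma_1^{\rin}}h\Gvf_1\,dS .
\eeq
In Case U it can be chosen odd in $x_1$.
\end{lemma}

\begin{proof}
By \eqref{outside}, $w$ is supported in $\ol O$. So \eqref{lap} implies that
\beq\label{moments}
\int_{\p D_1}g\Gvf_1\,dS=\int_{\p D_2}g\Gvf_2\,dS
\eeq
for every function $g$ harmonic near $\ol O$. Since $r\ol O\subset O$ for $0<r<1$, we can apply this to $g(rx)$ and let $r\uparrow1$. Thus \eqref{moments} holds for every $g\in C(\ol O)$ which is harmonic in $O$.

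Define $b$ on $\p O$ by
$$
b=\operatorname{sgn}\Gvf_1\ \mbox{ on }\Sigma_1^{\rout},\qquad
b=-\operatorname{sgn}\Gvf_2\ \mbox{ on }\Sigma_2^{\rout},\qquad
b=0\ \mbox{ on }\Sigma_0 .
$$
Choose $b_n\in C(\p O)$ with $|b_n|\le1$ and $b_n\to b$ almost everywhere. In Case U the function $b$ is odd, and we replace $b_n$ by its odd part. Let $h_n\in C(\ol O)$ be the harmonic function in $O$ with boundary values $b_n$. Then $|h_n|\le1$, and a subsequence converges locally uniformly in $O$ to a harmonic function $h$.

Take $g=h_n$ in \eqref{moments}. The integrals over $\Sigma_0$ cancel by \eqref{shared}, and dominated convergence gives \eqref{identity}.
\end{proof}

Suppose that $|h|<1$ in $O$. If $m_1^{\rin}+m_2^{\rin}>0$, then \eqref{identity} gives $m_1^{\rout}+m_2^{\rout}<m_1^{\rin}+m_2^{\rin}$, which contradicts Lemma \ref{conserve}. So the inner masses vanish, and by \eqref{identity} so do the outer ones. We have shown that
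\beq\label{alt}
|h|<1\ \mbox{ in } O\quad\Longrightarrow\quad m_1^{\rout}=m_2^{\rout}=0 .
\eeq
By the strong maximum principle, the only alternative to $|h|<1$ is $h\equiv1$ or $h\equiv-1$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $h$ is odd, it is not identically $\pm1$. So $m_1^{\rout}=m_2^{\rout}=0$ by \eqref{alt}.

Suppose that $D_1\setminus\ol{D_2}$ is nonempty. This set is open and symmetric, so it contains a ball $B\subset\Hbb$. For $y\in B$, the ray $\{y+se_1:s\ge0\}$ misses $\ol{D_2}$. Otherwise $y$ would lie on the segment joining a point of $\ol{D_2}$ to its mirror image. These rays therefore leave $D_1$ at points of $\Sigma_1^{\rout}\cap\Hbb$. The exit points form the graph of a concave function of $(x_2,\dots,x_d)$ over an open set. This graph has positive surface measure, and $\nu_1>0$ almost everywhere on it. Proposition \ref{sign} now gives $m_1^{\rout}>0$, a contradiction.

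Hence $D_1\subset\ol{D_2}$, and likewise $D_2\subset\ol{D_1}$. Since both sets are open and convex, $D_1=D_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the harmonic conjugate, as in \cite{KL}. Let $u$ solve \eqref{dual}. Since $\GO$ is simply connected, there is $v\in H^1_{\rm loc}(\GO)$ with
$$
\nabla v=\Gs\,(\p_2u,-\p_1u).
$$
It satisfies $\nabla\cdot\Gs^{-1}\nabla v=0$, and $\Gs^{-1}$ is the conductivity distribution of the same inclusion with contrast $1/k>1$.

If $\GO$ is a disk, let $\tau=(-\nu_2,\nu_1)$. On $\p\GO$ we have
$$
\p_\tau v=-\p_\nu u=-\nu_2=\p_\tau x_1,\qquad \p_\nu v=\p_\tau u .
$$
If $\GO=\Rbb^2$, then $v-x_1$ is harmonic near infinity and its gradient is $O(|x|^{-2})$. In both cases $v$ solves \eqref{uniform} with $k$ replaced by $1/k$, after a constant is added to it.

Let $v_1$ and $v_2$ be the conjugates for $D_1$ and $D_2$. In the disk, $\p_\nu v_1=\p_\nu v_2$ on the arc of measurement. In the plane, $\nabla v_1=\nabla v_2$ outside a ball by unique continuation, and hence $v_1=v_2$ there. So the inclusions give the same measurement for \eqref{uniform} with contrast $1/k$, and Theorem \ref{thm1} applies.
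\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We show that $m_1^{\rout}=0$ or $m_2^{\rout}=0$. If $|h|<1$, this follows from \eqref{alt}. If $h\equiv1$, then \eqref{identity}, Proposition \ref{sign} and Lemma \ref{conserve} give
$$
m_1^{\rout}+m_2^{\rout}=m_2^{\rin}-m_1^{\rin}\le m_1^{\rout},
$$
so that $m_2^{\rout}=0$. In the same way, $h\equiv-1$ gives $m_1^{\rout}=0$.

Assume without loss of generality that $m_2^{\rout}=0$. The set $\Sigma_2^{\rout}$ is relatively open in $\p D_2$, and $\Gvf_2>0$ almost everywhere. So $\Sigma_2^{\rout}$ is empty. Thus $\p D_2\subset\ol{D_1}$, and $D_2\subset D_1$ by convexity.

Suppose that $D_2\ne D_1$. Then $|D_2|<|D_1|$, and $\Sigma_2^{\rin}$ is nonempty and relatively open in $\p D_2$. By \eqref{lap}, the restriction of $-\GD w$ to $D_1$ is the nonzero positive measure $\Gvf_2\,dS|_{\Sigma_2^{\rin}}$. The function $w$ is continuous on $\ol{D_1}$, and it vanishes on $\p D_1$ by \eqref{outside}. Hence $w>0$ in $D_1$, and in particular $w(0)\ne0$. Each of the two additional hypotheses therefore implies $D_1=D_2$.
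\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} G. Alessandrini and V. Isakov, Analyticity and uniqueness for the inverse conductivity problem, Rend. Istit. Mat. Univ. Trieste 28 (1996), 351--369.

\bibitem{AIP} G. Alessandrini, V. Isakov, and J. Powell, Local uniqueness in the inverse conductivity problem with one measurement, Trans. Amer. Math. Soc. 347 (1995), 3031--3041.

\bibitem{AK} H. Ammari and H. Kang, \textsl{Polarization and Moment Tensors}, Applied Mathematical Sciences 162, Springer, New York, 2007.

\bibitem{ACS} I. Athanasopoulos, L. A. Caffarelli, and S. Salsa, The free boundary in an inverse conductivity problem, J. Reine Angew. Math. 534 (2001), 1--31.

\bibitem{BFS} B. Barcel\'o, E. Fabes, and J. K. Seo, The inverse conductivity problem with one measurement: uniqueness for convex polyhedra, Proc. Amer. Math. Soc. 122 (1994), 183--189.

\bibitem{CV} F. Cakoni and M. S. Vogelius, Singularities almost always scatter: regularity results for non-scattering inhomogeneities, arXiv:2104.05058.

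\bibitem{CVX} F. Cakoni, M. S. Vogelius, and J. Xiao, On the regularity of non-scattering anisotropic inhomogeneities, arXiv:2208.13231.

\bibitem{Ch} V. G. Cherednichenko, \textsl{Inverse Logarithmic Potential Problem}, VSP, Utrecht, 1996.

\bibitem{EFV} L. Escauriaza, E. B. Fabes, and G. Verchota, On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries, Proc. Amer. Math. Soc. 115 (1992), 1069--1076.

\bibitem{FI} A. Friedman and V. Isakov, On the uniqueness in the inverse conductivity problem with one measurement, Indiana Univ. Math. J. 38 (1989), 563--579.

\bibitem{GS} S. J. Gardiner and T. Sj\"odin, Convexity and the exterior inverse problem of potential theory, Proc. Amer. Math. Soc. 136 (2008), 1699--1703.

\bibitem{I88} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, Comm. Pure Appl. Math. 41 (1988), 865--877.

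\bibitem{I90} V. Isakov, \textsl{Inverse Source Problems}, Mathematical Surveys and Monographs 34, Amer. Math. Soc., Providence, 1990.

\bibitem{IP} V. Isakov and J. Powell, On the inverse conductivity problem with one measurement, Inverse Problems 6 (1990), 311--318.

\bibitem{KL} H. Kang and H. Lee, Coated inclusions of finite conductivity neutral to multiple fields in two dimensional conductivity or anti-plane elasticity, European J. Appl. Math. 25 (2014), 329--338.

\bibitem{KLS} H. Kang, H. Lee, and S. Sakaguchi, An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1193--1208.

\bibitem{KS96} H. Kang and J. K. Seo, The layer potential technique for the inverse conductivity problem, Inverse Problems 12 (1996), 267--278.

\bibitem{KS99} H. Kang and J. K. Seo, Inverse conductivity problem with one measurement: uniqueness of balls in $\Rbb^3$, SIAM J. Appl. Math. 59 (1999), 1533--1539.

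\bibitem{LTY} H. Liu, C.-H. Tsou, and W. Yang, On Calder\'on's inverse inclusion problem with smooth shapes by a single partial boundary measurement, Inverse Problems 37 (2021), 055005.

\bibitem{Nov} P. S. Novikov, Sur le probl\`eme inverse du potentiel, Dokl. Akad. Nauk SSSR 18 (1938), 165--168.

\bibitem{Seo} J. K. Seo, On the uniqueness in the inverse conductivity problem, J. Fourier Anal. Appl. 2 (1996), 227--235.

\bibitem{Ser} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Ver} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, J. Funct. Anal. 59 (1984), 572--611.

\end{thebibliography}

\end{document}
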